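# A short proof of the Kahn–Nguyen theorem on unramified invariants of finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahn and Nguyen proved that the unramified invariants of a finite group, with values in a cycle module, form the common kernel of finitely many residue maps. We give a one-page proof in the same generality. It uses the cyclicity of tame inertia, a Vandermonde determinant and two axioms of cycle modules. It also gives an exact formula for the residue of an invariant at any torsor and any valuation.

## 1. The theorem

Let $M=(M_n)$ be a cycle module over a field $k$, in the sense of Rost [R]. As in [R], fields are finitely generated over $k$. Valuations are discrete of rank one, trivial on $k$, and of geometric type, that is, given by a prime divisor on a normal model. A valuation $v$ on $K$ has a residue field $\kappa(v)$ and a residue map $\partial_v\colon M_n(K)\to M_{n-1}(\kappa(v))$. A field in a subscript denotes extension of scalars.

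An *invariant* of a group $G$ is a natural transformation $a\colon H^1(-,G)\to M_n(-)$. It is *unramified* if $\partial_v\,a(\rho)=0$ for every field $K$, every $\rho\in H^1(K,G)$ and every valuation $v$ on $K$ [GMS, Part I, 1.1 and 33.9]. This defines the groups $\operatorname{Inv}^{\rm nr}_k(G,M_n)\subset \operatorname{Inv}_k(G,M_n)$.

In §§1–4, $G$ is a finite constant group of exponent $m$, the integer $m$ is invertible in $k$, and $\mu_m\subset k$. We do not assume that $k$ is perfect or infinite.

A *pair* $(D,g)$ consists of a subgroup $D\subset G$ and a homomorphism $g\colon\mu_m\to G$ whose image centralises $D$. It defines a homomorphism
$$\varphi\colon D\times\mu_m\to G,\qquad (d,\zeta)\mapsto d\,g(\zeta).$$
For $f\in K^*$, let $\chi_f\in H^1(K,\mu_m)$ be the Kummer character $\sigma\mapsto\sigma(f^{1/m})/f^{1/m}$. For $\eta\in H^1(K,D)$, write $\eta\cdot g\chi_f$ for $\varphi_*(\eta,\chi_f)\in H^1(K,G)$.

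Given $a\in\operatorname{Inv}_k(G,M_n)$ and $\eta\in H^1(F,D)$, put
$$(\partial_{D,g}a)(\eta)=\partial_t\,a\big(\eta_{F(t)}\cdot g\chi_t\big)\in M_{n-1}(F),\tag{1}$$
where $\partial_t$ is the residue for the $t$-adic valuation of $F(t)$. This is natural in $F$ by rule (M1) below, so $\partial_{D,g}a$ is an invariant of $D$. We check in §4 that $\partial_{D,g}$ is the residue map of [KN].

**Theorem** (Kahn–Nguyen [KN, Théorèmes 1 and 3.1]). *The following sequence is exact:*
$$0\to \operatorname{Inv}^{\rm nr}_k(G,M_n)\to \operatorname{Inv}_k(G,M_n)\xrightarrow{(\partial_{D,g})}\bigoplus_{(D,g)}\operatorname{Inv}_k(D,M_{n-1}).$$

### Previous work

Over $\mathbb C$, the case of the Brauer group is due to Bogomolov [B], and that of degree 3 cohomology to Peyre [P]. Peyre introduced the pairs $(D,g)$. His argument uses completions and the Hochschild–Serre spectral sequence, and applies to classes coming from group cohomology.

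The general theorem was announced in [Ng] and proved in [KN]. That is the only proof of the full statement that I know. It extends a given valuation to the function field of a sum of three representations, and shows that the resulting extension of residue fields is stably rational. This takes six lemmas. They involve Saltman's generic solution of central embedding problems, function fields of Severi–Brauer varieties, the Brauer group of a complete field, and a twisted no-name lemma.

### What is new

The theorem is not new. The contribution is the elementary proof in §3, which establishes the following sharper statement.

**Residue formula.** *Let $v$ be a valuation on $K$ with residue field $\kappa$, and let $\rho\in H^1(K,G)$. There are a pair $(D,g)$ and a class $\bar\eta\in H^1(\kappa,D)$ such that*
$$\partial_v\,a(\rho)=(\partial_{D,g}a)(\bar\eta)\qquad\text{for all }a\in\operatorname{Inv}_k(G,M_n).\tag{2}$$
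*The groups $D$ and $g(\mu_m)$ are the images under $\rho$ of a decomposition group at $v$ and of its inertia subgroup.*

**The formula implies the theorem.** If $a$ is unramified, every $\partial_{D,g}a$ vanishes by (1). If every $\partial_{D,g}a$ vanishes, then $a$ is unramified by (2). ∎

The corresponding statement in [KN] is Théorème 3.4. It says that, for the generic torsor, the left side of (2) vanishes when $\partial_{D,g}a=0$.

To prove (2), one would like to replace $K$ by $\kappa((t))$. But $M$ is not defined on completions, and for imperfect $k$ the completion may have no coefficient field containing $k$. For unramified torsors, Gille and Hirsch [GH] deal with the first obstacle by henselisation, approximation and passage to limits. We avoid both obstacles by adjoining a few variables and writing down an explicit substitute for the coefficient field.

Two of the ideas used are old. Step 1 below is a finite-level version of Peyre's splitting of the local Galois group. The linear forms in Step 2 are the classical generic Galois resolvents, an explicit form of the Hilbert 90 argument for versal torsors [GMS, Part I, §5].

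## 2. Standard facts

**Cycle modules.** We use two consequences of the axioms in [R, §1].

* **(M1)** Let $K\subset K'$, let $\alpha\in M_n(K)$, and let $w$ be a valuation on $K'$. If $w$ extends a valuation $v$ on $K$ with ramification index $e$, then $\partial_w(\alpha_{K'})=e\,(\partial_v\alpha)_{\kappa(w)}$. If $w$ is trivial on $K$, then $\partial_w(\alpha_{K'})=0$. These are axioms R3a and R3c. In §3 only the case $e=1$ occurs.
* **(M2)** The map $M_n(F)\to M_n(F')$ is injective if $F'/F$ is purely transcendental. Indeed, for $F'=F(t)$, axiom R3d says that specialisation at $t=0$ is a left inverse.

**Ramification** [Ne, Ch. II, §9]. Let $L/K$ be a finite Galois extension, and choose an extension to $L$ of a valuation $v$ on $K$. Let $\Gamma\supset I$ be its decomposition and inertia groups. Then:

* $L^\Gamma$ has the same value group and residue field as $K$.
* $L^I$ has the same value group as $K$, and its residue field is Galois over $\kappa(v)$ with group $\Gamma/I$.
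* $I$ is cyclic if its order is invertible in $\kappa(v)$.

**Gauss valuations.** Let $x$ be a finite family of indeterminates. The Gauss extension of $v$ to $K(x)$ assigns to a polynomial the least value of its coefficients. It has ramification index $1$ and residue field $\kappa(v)(x)$. Finite extensions, Gauss extensions and nontrivial restrictions of geometric valuations are geometric.

**Torsors.** A class in $H^1(K,G)$ is represented by a homomorphism $\operatorname{Gal}(L/K)\to G$, with $L/K$ finite Galois. If $L/K$ embeds in a Galois extension $L'/K'$, extension of scalars to $K'$ is composition with the restriction map $\operatorname{Gal}(L'/K')\to\operatorname{Gal}(L/K)$.

## 3. Proof of the residue formula

### Step 1. Split off the ramification

Choose a uniformiser $\pi$ of $K$ and an $m$-th root $s$ of $\pi$. Let $L$ be the compositum of $K(s)$ and the field cut out by $\rho$. Then $(\rho,\chi_\pi)$ embeds $\operatorname{Gal}(L/K)$ in $G\times\mu_m$, so this Galois group is killed by $m$.

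Extend $v$ to $L$ and replace $K$ by the decomposition field. The residue field is still $\kappa$, the element $\pi$ is still a uniformiser, and $\partial_v\,a(\rho)$ is unchanged by (M1). Now $\Gamma=\operatorname{Gal}(L/K)$ preserves $v$, and the inertia group $I$ is normal in $\Gamma$ and cyclic of order dividing $m$.

If $\chi_\pi(I)$ has order $d$, then $s^d$ lies in $L^I$, so its value $d/m$ is an integer. Hence $d=m$, and $\chi_\pi\colon I\to\mu_m$ is an isomorphism. Conjugation by $\Gamma$ preserves $\chi_\pi$, so $I$ is central. Put
$$D=\rho(\Gamma),\qquad g=\rho\circ(\chi_\pi|_I)^{-1},\qquad \eta(\sigma)=\rho(\sigma)\,g(\chi_\pi(\sigma))^{-1}.$$
The image of $g$ is central in $D$. Thus $(D,g)$ is a pair, $\eta\colon\Gamma\to D$ is a homomorphism trivial on $I$, and
$$\rho=\eta\cdot g\chi_\pi.\tag{3}$$

Let $N=L^I$, with residue field $\bar N$, and let
$$H=\Gamma/I=\operatorname{Gal}(N/K)=\operatorname{Gal}(\bar N/\kappa).$$
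The homomorphism $\eta\colon H\to D$ defines classes $\eta\in H^1(K,D)$ and $\bar\eta\in H^1(\kappa,D)$.

### Step 2. Descend $\eta$ to a field on which the valuation is trivial

Let $r=|H|$, and let $b\in N$ lift a primitive element $\bar b$ of $\bar N/\kappa$. Take indeterminates $x=(x_0,\dots,x_{r-1})$ fixed by $H$, and let $w$ be the Gauss extension of $v$ to $N(x)$. Put
$$y_h=\sum_{i=0}^{r-1}h(b)^i\,x_i\quad(h\in H),\qquad E=k(y_h: h\in H)\subset N(x).$$

The elements $h(\bar b)$ are distinct, so the Vandermonde matrix $\big(h(\bar b)^i\big)$ is invertible. The residues $\bar y_h\in\bar N(x)$ are therefore algebraically independent over $k$. So every nonzero polynomial over $k$ in the $y_h$ has nonzero residue. Hence **$w$ is trivial on $E$**, and reduction embeds $E$ in $\bar N(x)$.

Since $h'(y_h)=y_{h'h}$, the group $H$ acts faithfully on $E$. Put $F=E^H$. The homomorphism $\eta$, viewed on $\operatorname{Gal}(E/F)=H$, defines a class $\eta_0\in H^1(F,D)$. The inclusion $E\to N(x)$ and the reduction $E\to\bar N(x)$ are both $H$-equivariant. They therefore induce $k$-embeddings $F\to K(x)$ and $F\to\kappa(x)$ for which
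$$(\eta_0)_{K(x)}=\eta_{K(x)},\qquad(\eta_0)_{\kappa(x)}=\bar\eta_{\kappa(x)}.\tag{4}$$

### Step 3. Compare the residues

Since $w$ is trivial on $F$ and $w(\pi)=1$, we have $w(\sum c_i\pi^i)=\min\{i: c_i\ne0\}$ for $c_i\in F$ not all zero. So $t\mapsto\pi$ embeds $F(t)$ in $K(x)$, and $w$ extends the $t$-adic valuation with ramification index $1$. The induced map of residue fields is the embedding $F\to\kappa(x)$ of Step 2.

Let $T=(\eta_0)_{F(t)}\cdot g\chi_t$. By (3) and (4), we have $T_{K(x)}=\rho_{K(x)}$. Hence
$$
\begin{aligned}
\big(\partial_v\,a(\rho)\big)_{\kappa(x)}
&=\partial_w\,a(\rho_{K(x)}) &&\text{by (M1) for }K\subset K(x)\\
&=\big(\partial_t\,a(T)\big)_{\kappa(x)} &&\text{by (M1) for }F(t)\subset K(x)\\
&=\big((\partial_{D,g}a)(\eta_0)\big)_{\kappa(x)} &&\text{by (1)}\\
&=\big((\partial_{D,g}a)(\bar\eta)\big)_{\kappa(x)} &&\text{by (4).}
\end{aligned}
$$
By (M2), this gives (2). The residue formula and the theorem are proved. ∎

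## 4. Agreement with the definitions of Kahn and Nguyen

This section is not used above. It translates the result into the language of classifying spaces in which [KN] define their residues and state Théorème 3.1.

For a smooth connected variety $X$, let $A^0(X,M_n)\subset M_n(k(X))$ be the group of classes with zero residue along every prime divisor of $X$. Flat pull-back on these groups is extension of scalars.

Choose a representation $W$ of $G$ and an invariant open set $U_G\subset W$ on which $G$ acts freely, with complement of codimension at least $2$. By definition, $A^0(BG,M_n)=A^0(U_G/G,M_n)$. Let $\xi_G$ be the generic fibre of $U_G\to U_G/G$. Kahn and Nguyen pass between the two languages by Totaro's theorem that $a\mapsto a(\xi_G)$ is an isomorphism $\operatorname{Inv}_k(G,M_n)\to A^0(BG,M_n)$; see [GMS, Part I, App. C] and [KN0].

**The unramified subgroups agree.** The group $A^0_{\rm nr}(BG,M_n)$ consists of the classes with zero residue at every valuation of $k(W)^G$. If $a$ is unramified, then $a(\xi_G)$ clearly belongs to it.

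For the converse we recall the standard argument. Suppose $a(\xi_G)\in A^0_{\rm nr}(BG,M_n)$. Take $\rho\colon\Gamma=\operatorname{Gal}(L/K)\to G$ and a valuation $v$ on $K$. By Hilbert 90, the semilinear $\Gamma$-module $L\otimes_kW^*$ has an invariant basis $x$. Then $L(W)^\Gamma=K(x)$ contains $k(W)^G$, and $(\xi_G)_{K(x)}=\rho_{K(x)}$. For the Gauss extension $w$ of $v$, rule (M1) gives
$$\big(\partial_v\,a(\rho)\big)_{\kappa(v)(x)}=\partial_w\big(a(\xi_G)_{K(x)}\big)=0.$$
So $a$ is unramified by (M2).

**The residues agree.** Put $P=D\times\mu_m$ and $U=U_{\mu_m}$, and let $P$ act on $U_G$ through $\varphi$. The residue of [KN, 1.6 and 1.9] transports a class in $A^0$ from left to right along
$$\frac{U_G}{G}\leftarrow\frac{U_G\times U_D\times U}{P}\rightarrow\frac{U_D\times U}{P}\leftarrow\frac{U_D\times U\times\mathbb G_m}{P}\rightarrow\frac{U_D\times\mathbb G_m}{P}=\frac{U_D}{D}\times\mathbb G_m,$$
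and then takes its residue at $t=0$. Here $t$ is the coordinate on $\mathbb G_m/\mu_m\cong\mathbb G_m$ given by the $m$-th power.

The arrows pointing right are projections from open subsets of vector bundles. They induce isomorphisms on $A^0$, and injections on $M_n$ of the function fields by (M2).

Each quotient carries a tautological $G$-torsor, induced by $\varphi$ in the case of the quotients by $P$. All the arrows are compatible with these torsors. By naturality of $a$, the class obtained from $a(\xi_G)$ at each stage is therefore the value of $a$ on the generic fibre of that torsor. At the last stage this fibre is $\xi_D\cdot g\chi_t$. So the residue of [KN] sends $a(\xi_G)$ to
$$\partial_t\,a(\xi_D\cdot g\chi_t)=(\partial_{D,g}a)(\xi_D),$$
as required.

Finally, [KN, Définition 2.1] also allows homomorphisms $g$ from $\mu_{m'}$, for other integers $m'$ invertible in $k$. Formula (1) and the comparison apply to these too, and by (1) the extra residues kill unramified invariants. The common kernel, denoted $A^0_{\rm NR}$ in [KN], is thus unchanged. We obtain $A^0_{\rm NR}(BG,M_n)=A^0_{\rm nr}(BG,M_n)$, which is [KN, Théorème 3.1].

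## 5. Supplement: fields without roots of unity

The introduction of [KN] asks how to generalise the theorem when its hypotheses fail. For finite groups of order prime to the characteristic, the same three steps give a criterion. For Brauer classes, a related criterion is the purity theorem of Loughran and Santens [LS].

**Proposition.** *Let $k$ be any field. Let $G$ be a finite étale $k$-group scheme whose geometric points are killed by an integer $m$ invertible in $k$. An invariant $a\in\operatorname{Inv}_k(G,M_n)$ is unramified if and only if $\partial_t\,a(T)=0$ for every finite Galois extension $E/F$ of fields over $k$ and every $T\in H^1(F(t),G)$ split by $E(t^{1/m})$.*

*Proof.* The condition is clearly necessary. Assume that it holds, and take $K,v,\rho,\pi,s$ as in §3. Let $k'/k$ be a finite Galois extension which contains $\mu_m$ and makes $G$ constant. Let $L$ be the compositum of $k'$, $K(s)$ and the splitting field of $\rho$. Replace $K$ by a decomposition field, and define $\Gamma,I,N,H$ as before.

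The field $k'$ embeds in the residue field of $L$, so $I$ fixes $k'$. Thus $I$ embeds in $G(k')\times\mu_m$. As in Step 1, $\chi_\pi\colon I\to\mu_m$ is an isomorphism.

Carry out Step 2 with $E=k'(y_h:h\in H)$. Again $w$ is trivial on $E$, and $H$ acts faithfully on $E$. Put $F=E^H$.

The group $\Gamma$ preserves the subfield $E(s)$ of $L(x)$, because $\mu_m\subset E$. It acts faithfully there, since an element fixing $E$ lies in $I$, and only the identity of $I$ fixes $s$. Moreover $\Gamma$ fixes $F(\pi)$, and $[E(s):F(\pi)]\le m|H|=|\Gamma|$. Hence $\operatorname{Gal}(E(s)/F(\pi))=\Gamma$.

The cocycle $\rho\colon\Gamma\to G(k')$ therefore defines a class $T$ over $F(\pi)\cong F(t)$. It is split by $E(s)$ and satisfies $T_{K(x)}=\rho_{K(x)}$. The first two equalities of Step 3 give
$$\big(\partial_v\,a(\rho)\big)_{\kappa(x)}=\big(\partial_t\,a(T)\big)_{\kappa(x)}=0,$$
and (M2) finishes the proof. ∎

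## References

[B] F. A. Bogomolov, *The Brauer group of quotient spaces by linear group actions*, Math. USSR-Izv. **30** (1988), 455–485.

[GH] S. Gille and C. Hirsch, *On the splitting principle for cohomological invariants of reflection groups*, arXiv:1908.08146.

[GMS] S. Garibaldi, A. Merkurjev and J-P. Serre, *Cohomological invariants in Galois cohomology*, University Lecture Series **28**, Amer. Math. Soc., 2003.

[KN0] B. Kahn and Nguyen Thi Kim Ngan, *Sur l'espace classifiant d'un groupe algébrique linéaire, I*, J. Math. Pures Appl. **102** (2014), 972–1013.

[KN] B. Kahn and Nguyen Thi Kim Ngan, *Modules de cycles et classes non ramifiées sur un espace classifiant*, Algebraic Geometry **3** (2016); arXiv:1211.0304. Numbering follows the version dated 14 November 2014.

[LS] D. Loughran and T. Santens, *Malle's conjecture and Brauer groups of stacks*, arXiv:2412.04196.

[Ne] J. Neukirch, *Algebraic number theory*, Grundlehren der math. Wiss. **322**, Springer, 1999.

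[Ng] Nguyen Thi Kim Ngan, *Classes non ramifiées sur un espace classifiant*, C. R. Math. Acad. Sci. Paris **349** (2011), 233–237.

[P] E. Peyre, *Unramified cohomology of degree 3 and Noether's problem*, Invent. Math. **171** (2008), 191–225.

[R] M. Rost, *Chow groups with coefficients*, Doc. Math. **1** (1996), 319–393.
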